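\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}

\title{A Token Strategy for Maker in the Clique Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gebauer proved that in the $(m:b)$ Maker/Breaker game on $K_N$, Maker can
build a clique on $\left(\frac{m}{\log_2(b+1)}-o(1)\right)\log_2 N$ vertices.
We give a short proof by counting tokens. It shows that $mk(b+1)^k$ vertices
suffice for a $K_{mk}$, for all positive integers $m$, $b$ and $k$.
Gebauer's theorem on building a clique fast follows from the same lemma.
A separate short argument gives her theorem on the tournament game.
In each case the lower-order terms improve on those of her proof.
\end{abstract}

\section{Introduction}

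In the \emph{$(m:b)$ clique game} two players take turns claiming free edges
of the complete graph $K_N$. Maker takes $m$ edges per move, Breaker takes
$b$, and Maker wants to own all edges of a large clique. The unbiased case is
very well understood. (Logarithms are binary unless a base is shown.)

\begin{theo}[Beck \cite{BeckBook}, Theorem 6.4]\label{theo:beck}
The largest clique that Maker can force in the $(1:1)$ game on $K_N$ has
$\lfloor 2\log N-2\log\log N+2\log e-3+o(1)\rfloor$ vertices.
\end{theo}

\noindent
Beck proposed a formula for general $m$ and $b$. Restricted to the leading
term, his question reads as follows.

\begin{prob}[\cite{BeckBook}, Open Problem 30.2]
Does the largest clique that Maker can force in the $(m:b)$ game have
$\left(\frac{2}{\log(m+b)-\log m}+o(1)\right)\log N$ vertices?
\end{prob}

\noindent
Gebauer \cite{Gebauer} showed that Maker can reach
$\left(\frac{m}{\log(b+1)}-o(1)\right)\log N$ vertices, so the answer is no
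for $m=b\ge 6$. Our main purpose is to give a simpler proof of her theorem.
We obtain it in the following form.

\begin{theo}\label{theo:biased}
Let $m,b,k$ be positive integers. If $N\ge mk(b+1)^k$, then Maker can build a
$K_{mk}$ in the $(m:b)$ game on $K_N$. Consequently, for fixed $m$ and $b$,
Maker can build a $K_q$ with
\[
q=\frac{m}{\log(b+1)}\,(\log N-\log\log N)-O(1).
\]
\end{theo}

\noindent
The proof in \cite{Gebauer} gives $5\log\log N$ in place of $\log\log N$.

A second question of Beck \cite[Open Problem 25.1]{BeckBook} is how many moves
Maker needs for a $K_q$ in the $(1:1)$ game on a large board. Peke\v{c}
\cite{Pekec} showed that $q2^q$ moves suffice, and Beck \cite{BeckRG} that
$2^{q+2}$ do. Gebauer lowered the exponent by means of the next theorem, which
she proved for large $q$ with $q^5 2^q r$ vertices and moves.

\begin{theo}\label{theo:fast}
Let $q,r$ be positive integers and let $N\ge (q+1)2^q r$. Within
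$2(q+1)2^q r$ moves of the $(1:1)$ game on $K_N$, Maker can obtain a $K_q$
together with all edges from it to a further set of $r$ vertices which spans
no edge of Breaker.
\end{theo}

\noindent
Following \cite{Gebauer}, Maker can then continue on the $r$ vertices with
Beck's strategy. Let $t=\lceil q/3\rceil$ and $r=q2^t$, and use
Theorem~\ref{theo:fast} with $t$ in place of $q$. For large $q$,
Theorem~\ref{theo:beck} provides a $K_{2t}$ on the $r$ vertices within $r^2$
further moves. This gives the following bound, where \cite{Gebauer} proves
$2q^7 2^{2q/3}$.

\begin{coro}\label{coro:fast}
On a large enough board Maker can build a $K_q$ in $O(q^2 2^{2q/3})$ moves.
\end{coro}

In the \emph{tournament game} a tournament on $q$ vertices is fixed in
advance. The players claim one edge per move and orient it, and Maker wants to
own a copy of that tournament. Answering a third question of Beck, Gebauer
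showed that Maker succeeds for $q=(1-o(1))\log N$.

\begin{theo}\label{theo:tournament}
Maker wins the tournament game if $N\ge 2q^3 2^q$. In particular, she wins for
$q=\lfloor\log N-3\log\log N\rfloor-1$.
\end{theo}

\noindent
Clemens, Gebauer and Liebenau \cite{CGL} later reached the optimal
$q=(2-o(1))\log N$ using Beck's Advanced Weak Win Criterion. We do not reprove
that stronger result. Our proofs of Theorems~\ref{theo:biased},
\ref{theo:fast} and~\ref{theo:tournament} use no outside results;
Theorem~\ref{theo:beck} is needed only for Corollary~\ref{coro:fast}.

\paragraph{Maker's Strategy}
The outline is Gebauer's. In each phase Maker adds $m$ vertices to her clique.
She then joins other vertices to all $m$ of them, one vertex per move, and
continues among the vertices so joined. One expects a fraction $1/(b+1)$ of
the candidates to survive. The difficulty is that Breaker may claim edges
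between candidates, which hurt Maker in later phases.

In \cite{Gebauer} each phase begins with an auxiliary game that produces a
$K_m$, and ends with the removal of all vertices whose Breaker degree has
reached a threshold of order $\log N$. The removal makes the loss factor
larger than $b+1$, and the errors have to be estimated over all phases.

Our starting point is that an edge which Breaker spends on two candidates is
an edge he does not spend on blocking Maker. We therefore charge both kinds of
edges to one account. Every candidate starts with one token and receives $b$
more when it is joined to the clique. Every edge of Breaker costs at most one
token, and a vertex without tokens is discarded. Thus Maker creates tokens as
fast as Breaker destroys them, while no vertex holds more than $b+1$. This
gives the factor $b+1$ with no error term. It also controls Breaker's graph,
since a survivor has paid for at most $b$ edges. The $m$ new clique vertices
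are simply the first $m$ vertices that Maker joins. So the auxiliary game, the
separate cleaning step and the error estimates all disappear.

The unbiased strategies in \cite{BeckRG,Pekec} are earlier relatives of this
one, and for $m=b=1$ we claim no new bound in Theorem~\ref{theo:biased}. For
tournaments we use Gebauer's candidate sets, one for each vertex of the
tournament. There we replace her cleaning step by sorting the candidates by
Breaker degree and tracking only the average. We recall this averaging idea
from Beck's proof of the bound $2^{q+2}$.

\paragraph{Notation}
The vertices of $K_N$ are the integers $1,\dots,N$. Maker's edges are
\emph{red} and Breaker's are \emph{blue}. For $v\in S$, we write $d_S^+(v)$
for the number of $w\in S$ such that $w>v$ and $vw$ is blue. A \emph{round} is
a move of Maker followed by a move of Breaker.

Maker moves first. (If Breaker does, she ignores one endpoint of each of his
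first $b$ edges, so $b$ more vertices suffice.) When her strategy asks for
fewer than $m$ new edges, she completes the move arbitrarily; extra red edges
do not affect our arguments. Once the board is full, any remaining moves are
regarded as empty.

\section{The Game with Bias}

Call a set $S$ of at least $mk$ vertices \emph{$k$-good} if
\begin{itemize}
\item[(i)] each of the $mk$ smallest vertices of $S$ is joined in red to all
other vertices of $S$, and
\item[(ii)] $d_S^+(v)\le bk$ for every $v\in S$.
\end{itemize}

\begin{lemm}\label{lemm:phase}
Let $k\ge0$ and $n\ge m(k+1)$. Suppose that Maker is to move and that $S$ is a
$k$-good set of size $(b+1)n$. Then within $|S|$ rounds she can obtain a
$(k+1)$-good set of size $n$.
\end{lemm}

\noindent
At the start of the game every set is $0$-good. Applying the lemma $k$ times,
and summing a geometric series for the number of rounds, we get the following.

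\begin{coro}\label{coro:iterate}
If $n\ge mk$ and $N\ge n(b+1)^k$, then within $2n(b+1)^k$ rounds Maker can
obtain a $k$-good set of size $n$.
\end{coro}

\begin{proof}[Proof of Lemma~\ref{lemm:phase}]
Initially let $C$ consist of the $mk$ smallest vertices of $S$, and let
$W=S\setminus C$. Every vertex of $W$ gets one token and is called
\emph{waiting}. As long as $W$ contains a waiting vertex, a round is played as
follows.
\begin{description}
\item[Step 1] Maker joins the smallest waiting vertex $v\in W$ in red to all
of $C$. This vertex stops waiting and receives $b$ more tokens.
\item[Step 2] In the first $m$ rounds only, $v$ moves from $W$ to $C$ with its
tokens, and its blue neighbors in $W$ are discarded with theirs.
\item[Step 3] Breaker moves. For each of his edges in turn, its smallest
endpoint in $W$, if there is one, pays a token. A vertex that pays its last
token is discarded from $W$.
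\end{description}
There are at most $|S|$ rounds. Let $S'$ be the final set $C\cup W$.

\smallskip\noindent\emph{Step 1 is possible.}
A waiting vertex $w\in W$ has no blue edge to any $u\in C$. For the original
vertices $u$ of $C$, the edge $uw$ is red by (i). For the others, a blue edge
$uw$ would have caused $w$ to be discarded: in Step~2 if it was claimed before
$u$ entered $C$, and in Step~3 if it was claimed afterwards. Since $C$ gains
at most $m$ vertices, Maker needs at most $m$ edges.

\smallskip\noindent\emph{Blue degrees stay small.}
The set $W$ only shrinks. So every new blue edge whose endpoints are both
still in $W$ was paid for by its smaller endpoint. A vertex still in $W$ has
paid at most $b$ tokens, and none if it is waiting. By (ii), at all times
\begin{equation}\label{eq:degree}
d_W^+(v)\le b(k+1)\ \text{ for all } v\in W,\qquad
d_W^+(v)\le bk\ \text{ for waiting } v\in W.
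\end{equation}

\noindent\emph{Many vertices survive.}
There are $|S|-mk$ tokens at the start. In each round Step~1 adds $b$ tokens
and Step~3 removes at most $b$. At the beginning of each of the first $m$
rounds all of $W$ is waiting, so $v=\min W$. By \eqref{eq:degree}, Step~2 then
discards at most $bk$ vertices, with one token each. In the end all tokens lie
on the $|S'|-mk$ vertices of $S'$ outside the original $C$, at most $b+1$ on
each. Hence
\[
(b+1)(|S'|-mk)\ \ge\ |S|-mk-m\cdot bk\ =\ (b+1)(n-mk),
\]
that is, $|S'|\ge n$.

\smallskip
Each of these $|S'|-mk\ge m$ vertices was chosen in Step~1. So at least $m$
rounds were played, and $C$ now consists of the $m(k+1)$ smallest vertices of
$S'$. By Step~1, $C$ is a red clique, and the vertices left in $W$, having
been chosen after round $m$, are joined in red to all of $C$. Together with
\eqref{eq:degree}, this shows that the $n$ smallest vertices of $S'$ form a
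$(k+1)$-good set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:biased}]
A $k$-good set of size $mk$ is a red $K_{mk}$, so the first claim is
Corollary~\ref{coro:iterate} with $n=mk$. For the second, put
$L=\log_{b+1}N$ and $k=\lfloor L-\log_{b+1}(mL)\rfloor$. For large $N$ we have
$1\le k\le L$, and thus $mk(b+1)^k\le mL\cdot\frac{N}{mL}=N$. The value $q=mk$
has the stated form.
\end{proof}

\section{Building a Clique in Few Moves}

\begin{proof}[Proof of Theorem~\ref{theo:fast}]
Apply Corollary~\ref{coro:iterate} with $m=b=1$, $k=q$ and $n=(q+1)r$. The $q$
smallest vertices of the resulting set form a red clique, joined in red to the
other $(q+1)(r-1)+1$ vertices. Among the latter, repeatedly select the
smallest remaining vertex and remove it together with its blue neighbors. By
(ii) each selection removes at most $q+1$ vertices. So at least $r$ vertices
are selected, and no blue edge joins two of them.
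\end{proof}

\section{Building a Prescribed Tournament}

In this section $m=b=1$, the number $q$ is fixed, and
\[
D=2q^2,\qquad n_i=D(2^i-1),\qquad e_i=(q-i)\,qD\,2^i .
\]
Given some disjoint vertex sets, a \emph{cross edge} is an edge whose
endpoints lie in two different ones.

\begin{lemm}\label{lemm:transversal}
Let $1\le i\le q$. Suppose that Maker is to move and that $V_1,\dots,V_i$ are
disjoint sets of size $n_i$ with at most $e_i$ blue cross edges. Then she can
build a red clique with one vertex in each set.
\end{lemm}

\begin{proof}
We use induction on $i$, the case $i=1$ being trivial. Let $i\ge2$ and
$n=n_{i-1}$, so that $n_i=2n+D$. Let $d(x)$ be the number of blue cross edges
at $x$ in the present position; these numbers will not be updated.
\begin{description}
\item[Step 1] Maker selects $v\in V_i$ with
$d(v)\le e_i/n_i\le 2(q-i)q<D$.
\item[Step 2] For each $j<i$ she selects $2n+1$ vertices of $V_j$ that are not
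blue neighbors of $v$, and labels them so that
$d(x_1)\le\dots\le d(x_{2n+1})$. She forms the pairs of edges
$\{vx_{2t-1},vx_{2t}\}$ for $1\le t\le n$.
\item[Step 3] While some pair has no red edge, she claims an edge of such a
pair, giving priority to the pair in which Breaker has just played.
\end{description}
After each of her moves, every pair without a red edge is untouched. Hence
within $(i-1)n$ rounds she has an edge in every pair. Let
$V_j'\subseteq V_j$ consist of one red neighbor of $v$ from each pair. Then
$|V_j'|=n$ and
\[
\sum_{x\in V_j'}d(x)\ \le\ \sum_{t=1}^{n}\frac{d(x_{2t})+d(x_{2t+1})}{2}
\ \le\ \frac12\sum_{x\in V_j}d(x).
\]
Thus the sum of $d$ over $V_1'\cup\dots\cup V_{i-1}'$ is at most $e_i$, and
these sets span at most $e_i/2$ of the old blue cross edges. Breaker has added
at most $(i-1)n\le qD2^{i-1}$ new ones, and $e_i/2+qD2^{i-1}=e_{i-1}$. By
induction Maker builds a red clique with one vertex in each $V_j'$, and $v$
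completes it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:tournament}]
Let $u_1,\dots,u_q$ be the vertices of the given tournament. Since
$qn_q\le 2q^3 2^q\le N$, Maker can fix disjoint sets $V_1,\dots,V_q$ of size
$n_q$. Whenever she claims an edge between $V_i$ and $V_j$, she orients it as
the edge between $u_i$ and $u_j$ is oriented. Initially there are no blue
edges, so Lemma~\ref{lemm:transversal} applies with $i=q$. The resulting
clique is a copy of the tournament.
\end{proof}

\end{document}
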